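\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rank}}

\title{Matroids of Gain Graphs and Symmetry-Forced Rigidity\\ for All Plane Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional group representation attaches a linear space to each edge of a gain graph, and each row of the orbit rigidity matrix of a symmetric plane framework lies in the space of its edge. Tanigawa computed the polymatroid of these spaces. He also derived the matroid of the rows when the linear part of the group consists of rotations.

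We remove the restriction on the group. More generally, we determine the algebraic matroid of any family of products of two linear forms. Independence is described by a count and a parity condition on the minimal tight sets, and it can be tested deterministically in polynomial time.

As an application we characterize generic symmetry-forced rigidity for every discrete group of plane isometries. For point groups and for fixed lattices, the only obstructions besides the natural counts are two families of doubled even cycles, whose edges may be replaced by Laman graphs. This settles the case of the dihedral groups $D_k$ with $k$ even, left open by Jord\'an, Kaszanitzky and Tanigawa. The parity condition also covers all seventeen wallpaper groups with flexible lattices. A twisted form of it decides ordinary infinitesimal rigidity for every abelian point group in the plane.
\end{abstract}

\section{Introduction}

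In a \emph{$\Gamma$-gain graph} every oriented edge carries an element of a group $\Gamma$, and the reversed edge carries the inverse. Tanigawa~\cite{Tan} extended Zaslavsky's frame and lift matroids~\cite{Zas} by using a representation of $\Gamma$ to attach a linear space to each edge. His main theorems give the rank function of these spaces, and hence the matroid obtained by choosing a generic vector from each of them~\cite[Theorems 5.3, 5.4 and 9.2]{Tan}.

The rows of the rigidity matrix of a symmetric plane framework lie in such spaces, but they are not chosen independently: all of them are determined by one configuration of points. If the linear part of $\Gamma$ commutes with the quarter-turn, the rows are the sections of the spaces by a generic hyperplane. Their matroid is then a Dilworth truncation~\cite[Theorems 6.7 and 10.8]{Tan}. This description fails once $\Gamma$ contains an element that reverses orientation.

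In this paper we determine the matroid of the rows without any assumption on the group. Call a set of edges \emph{critical} if it is minimal among the nonempty sets whose size is at least the dimension of the sum of their spaces. The slopes of the edges of a critical set satisfy a single irreducible multi-affine equation $P(\xi)=0$, and the determinant of its rows is essentially $P(-\xi)$. So a critical set is dependent exactly when $P$ is an even or an odd polynomial. We show that this is the only obstruction besides the obvious count (Theorem~\ref{thm:main} and Corollary~\ref{cor:products}). The parity of $P$ is a question about principal minors, and known results on principal minors lead to an algorithm and to a structure theorem.

\subsection{Applications to rigidity theory}

A symmetric framework is \emph{symmetry-forced rigid} if all of its symmetric infinitesimal motions are trivial~\cite{SW}. For generic plane frameworks with a free action, this property has been characterized by counts on the quotient gain graph in the following cases. Groups of orientation-preserving isometries are treated, with fixed or flexible lattices, by Ross~\cite{Ross}, Malestein and Theran~\cite{MT0,MT1,MT2}, Tanigawa~\cite{Tan} and Bernstein~\cite{Ber}. A single reflection is treated in~\cite{MT1,JKT}. Jord\'an, Kaszanitzky and Tanigawa~\cite{JKT} solved the dihedral group $D_k$ of order $2k$ for odd $k$. Esson, Kastis and Schulze~\cite{EKS} solved the wallpaper groups {\sf pm}, {\sf cm} and {\sf pg} with a fixed lattice.

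For $D_k$ with $k$ even the counts are not sufficient. Bottema's mechanism and certain doubled cycles are counterexamples~\cite{JKT}. To our knowledge this case has remained open. So have the seven other wallpaper groups that reverse orientation and, when the lattice is flexible, all ten such groups. We obtain the following.
\begin{itemize}
\item For every group of plane isometries, with its translations held fixed, the rows are independent if and only if the natural counts hold and no subgraph belongs to an explicit family, which we call Bottema graphs (Theorem~\ref{thm:fixed}).
\item For every wallpaper group with a flexible lattice, independence is characterized by a count and a parity condition (Theorem~\ref{thm:flexible}). Unlike in~\cite{Tan}, the lattice need not be generic.
\item For every abelian point group in the plane, we characterize independence in each block of the full rigidity matrix (Theorem~\ref{thm:abelian}). Earlier results cover a reflection and rotation groups of order $2$, $4$, $6$ or of odd order below $1000$; see~\cite{ST,LS} and the references there.
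\end{itemize}
All these conditions can be tested deterministically with polynomially many field operations. In the last two cases we do not obtain an explicit list of forbidden subgraphs.

Several ideas come from earlier work. The use of Dilworth truncation in plane rigidity is due to Lov\'asz and Yemini~\cite{LY}. Bernstein~\cite{Ber} wrote squared lengths as products of two linear forms, and found their algebraic matroid when the two factors depend on disjoint sets of variables; a short proof is in~\cite{ADT}. The passage from parallel redrawings to motions by a quarter-turn is classical~\cite{Whi}, and Malestein and Theran~\cite{MT1} treated a reflection by comparing a direction network with the perpendicular one. For ordinary graphs our polynomial $P$ is a version of Martin's tree polynomial~\cite{Mar}. Matroids specified by a class of circuits of a Dilworth truncation were studied by Whittle~\cite{Whit}.

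\subsection{Organization}
In \S\ref{sec:fund} we collect the results that we quote. The general characterization is proved in \S\ref{sec:pairs}. In \S\ref{sec:structure} we study the critical sets that violate the parity condition, and in \S\ref{sec:point} we list them for point groups. The applications are in \S\ref{sec:app} and \S\ref{sec:further}.

\subsection{Notations}
We identify an edge set $F$ with the subgraph that it forms. Its vertex set is $V(F)$, its set of components is $C(F)$, and $F[N]$ is the set of edges of $F$ with both ends in $N$. Loops and pairs of parallel edges count as cycles. A \emph{Laman graph} has $n\geq 2$ vertices and $2n-3$ edges, and satisfies $|Y|\leq 2|V(Y)|-3$ for every nonempty edge set $Y$.

Vector spaces are complex unless stated otherwise. A \emph{generic} point has indeterminates as its coordinates, and linear dependence at such a point is taken over the field of rational functions. The rank of a polynomial matrix at a generic point equals its rank at almost all real points. We use freely that rational functions are algebraically independent if and only if their differentials are linearly independent.

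Throughout, $s$ is the reflection $(x,y)\mapsto(x,-y)$, and $K=\{1,-1,s,-s\}\subset O(2)$.

\section{Fundamentals on Gain Graphs and Polymatroids}\label{sec:fund}

\subsection{Gain graphs}
Let $(G=(V,E),\psi)$ be a finite $\Gamma$-gain graph. We assume that no loop has the identity as its gain. For a connected $X\subseteq E$, the gains of the closed walks in $X$ at a fixed vertex form a subgroup $\langle X\rangle$, defined up to conjugacy. The set $X$ is \emph{balanced} if this subgroup is trivial; a disconnected set is balanced if its components are. A \emph{switching} chooses a group element $\gamma_v$ for each vertex, and replaces the gain $\psi_e$ of $e=(u,v)$ by $\gamma_u\psi_e\gamma_v^{-1}$. After a suitable switching, the edges of a given spanning tree of $X$ have identity gain and all gains of $X$ lie in $\langle X\rangle$.

The following is a form of~\cite[Theorem 5.3]{Tan}.

\begin{proposition}\label{prop:rank}
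Let $\theta$ be a representation of $\Gamma$ on $\mathbb C^2$, and let $X\subseteq E$ be connected. The coordinates of $m(u)-\theta(\psi_e)m(v)$ for $e=(u,v)\in X$, as linear forms in $m\colon V\to\mathbb C^2$, span a space of dimension $2|V(X)|-k$, where $k$ is the dimension of the space of vectors fixed by $\theta(\langle X\rangle)$.
\end{proposition}
\begin{proof}
On $V(X)$, a common zero of these forms is determined by its value at one vertex. This value may be any vector fixed by the gains of the closed walks at that vertex.
\end{proof}

\subsection{Linear polymatroids}
A \emph{paired system} on a finite set $E$ assigns two vectors $a_e,b_e$ of a vector space to each $e\in E$. For $F\subseteq E$ we put
\[
W_F=\spa\{a_e,b_e\mid e\in F\},\qquad r(F)=\dim W_F .
\]
A \emph{transversal} of $F$ is a choice of $a_e$ or $b_e$ for each $e\in F$.

\begin{theorem}[Rado~\cite{Rado}]\label{thm:rado}
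$E$ has a linearly independent transversal if and only if $|F|\leq r(F)$ for all $F\subseteq E$.
\end{theorem}
By multilinearity, this is also the condition for the vectors $b_e+\xi_ea_e$ to be linearly independent when the scalars $\xi_e$ are algebraically independent over $\mathbb C$.

The next statement is the Dilworth truncation theorem for two-dimensional spaces; see also~\cite[Theorem 3.2]{Tan}.

\begin{theorem}[Lov\'asz~\cite{Lov}]\label{thm:lovasz}
Let $a_e,b_e$ be nonzero linear forms and let $p$ be generic. The forms $a_e(p)b_e-b_e(p)a_e$, $e\in E$, are linearly independent if and only if $|F|<r(F)$ for every nonempty $F\subseteq E$.
\end{theorem}

\subsection{Principal minors}
Let $A$ be a square matrix indexed by $F$, and write $\overline X=F\setminus X$. The matrix is \emph{irreducible} if $A[X,\overline X]\neq0$ for every nonempty proper subset $X$ of $F$.

\begin{theorem}[Hartfiel and Loewy~\cite{HL} for $|F|\leq3$; Loewy~\cite{Loe} for $|F|\geq 4$]\label{thm:loewy}
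Let $A$ be irreducible. Suppose that there is no $X$ with $|X|,|\overline X|\geq2$ for which both $A[X,\overline X]$ and $A[\overline X,X]$ have rank one. If $B$ has the same corresponding principal minors as $A$, then $DAD^{-1}\in\{B,B^{\top}\}$ for some invertible diagonal matrix $D$.
\end{theorem}

\begin{theorem}[Chatterjee, Ghosh, Gurjar and Raj~{\cite[Theorem 1.2]{CGGR}}]\label{thm:cggr}
There is a deterministic polynomial-time algorithm that decides whether two square matrices over a field have the same corresponding principal minors.
\end{theorem}
Here and below, running time is measured in field operations.

\section{Matroids Induced by Pairs of Linear Forms}\label{sec:pairs}

In this section and the next, $(a_e,b_e)_{e\in E}$ is a paired system of nonzero linear forms and $p$ is a generic point.

\subsection{Critical sets}
A set is \emph{critical} if it is minimal among the nonempty sets $F$ with $r(F)\leq|F|$. A critical set satisfies $r(F)=|F|$. Taking coordinates in a basis of $W_F$, we may therefore define
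\[
P_F(\xi)=\det\,(b_e-\xi_ea_e)_{e\in F}.
\]
This polynomial is determined up to a nonzero scalar, and it is nonzero by Theorem~\ref{thm:rado}. The monomial $\prod_{e\in S}\xi_e$ occurs in it if and only if the transversal $\{a_e\mid e\in S\}\cup\{b_e\mid e\in F\setminus S\}$ is a basis of $W_F$. We call $|S|\bmod 2$ the \emph{parity} of this transversal.

A nonzero polynomial is \emph{unmixed} if the degrees of its monomials all have the same parity. A critical set $F$ is \emph{unmixed} if $P_F$ is, and \emph{mixed} otherwise. Thus $F$ is mixed if and only if it has independent transversals of both parities. This property is not affected by rescaling the forms or by exchanging $a_e$ with $b_e$.

The \emph{slope} of $e$ is the rational function $\sigma_e=b_e(p)/a_e(p)$.

\begin{lemma}\label{lem:slopes}
\textup{(a)} If $F$ contains no critical set, then the slopes $\sigma_e$, $e\in F$, are algebraically independent.

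\textup{(b)} If $F$ is critical, then $P_F$ has degree one in each variable and generates the ideal of polynomial relations among the $\sigma_e$, $e\in F$.
\end{lemma}
\begin{proof}
The differential of $\sigma_e$ is $(a_e(p)b_e-b_e(p)a_e)/a_e(p)^2$, so (a) follows from Theorem~\ref{thm:lovasz}.

Let $F$ be critical. The forms $b_e-\sigma_ea_e$ all vanish at $p$, so they do not span $W_F$. Hence $P_F(\sigma)=0$. By (a), every proper subfamily of the slopes is algebraically independent. The ideal of relations is therefore generated by one irreducible polynomial $Q$, and $Q$ involves every variable. Since $Q$ divides $P_F$, which has degree at most one in each variable, $P_F$ is a scalar multiple of $Q$.
\end{proof}

\subsection{Combinatorial characterization}
Let $(a'_e,b'_e)_{e\in E}$ be a second paired system, with spans $W'_F$ and rank function $r'$. We study the vectors
\begin{equation}\label{eq:row}
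R_e=b_e(p)\,a'_e+a_e(p)\,b'_e=a_e(p)\,(b'_e+\sigma_ea'_e).
\end{equation}
Critical sets always refer to the first system. If $r'(F)=|F|$, we define $P'_F$ from the second system in the same way as $P_F$.

\begin{theorem}\label{thm:main}
Suppose that $r'(F)\leq r(F)$ for all $F\subseteq E$. The vectors $R_e$, $e\in E$, are linearly independent if and only if
\begin{itemize}
\item[\textup{(i)}] $|F|\leq r'(F)$ for every $F\subseteq E$, and
\item[\textup{(ii)}] for every critical set $F$, the polynomial $P'_F(-\xi)$ is not a scalar multiple of $P_F(\xi)$.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) is necessary because $R_e\in W'_{\{e\}}$. Assume it from now on.

Let $F$ be critical. Then $|F|\leq r'(F)\leq r(F)=|F|$, so $P'_F$ is defined. By~\eqref{eq:row}, the vectors $R_e$, $e\in F$, form a basis of $W'_F$ if and only if $P'_F(-\sigma)\neq0$. By Lemma~\ref{lem:slopes}(b), this fails if and only if $P_F(\xi)$ divides $P'_F(-\xi)$. Comparing degrees, the quotient must then be a scalar. Hence (ii) is necessary.

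Now assume (ii) as well, and let $F^*$ be the union of all critical sets. The vectors $R_e$, $e\in F^*$, span $W'_{F^*}$. By (i) they form a basis of it, and $r'(F^*)=|F^*|$. For $F\subseteq E\setminus F^*$, the image of $W'_F$ modulo $W'_{F^*}$ has dimension
\[
r'(F\cup F^*)-r'(F^*)\geq|F|.
\]
The set $E\setminus F^*$ contains no critical set, so its slopes are algebraically independent. The subspace $W'_{F^*}$ does not depend on $p$, and we may apply Theorem~\ref{thm:rado} in the quotient. It shows that the vectors $R_e$, $e\in E\setminus F^*$, are independent modulo $W'_{F^*}$.
\end{proof}

When the two systems coincide, $R_e$ is the differential of $a_eb_e$. This gives the following.

\begin{corollary}\label{cor:products}
The products $a_eb_e$, $e\in E$, are algebraically independent if and only if $|F|\leq r(F)$ for every $F\subseteq E$ and every critical set is mixed.
\end{corollary}

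\subsection{Algorithm}
\begin{theorem}\label{thm:algorithm}
Under the hypothesis of Theorem~\ref{thm:main}, the rank of the vectors $R_e$ can be computed deterministically in polynomial time.
\end{theorem}
\begin{proof}
By the greedy algorithm it suffices to test independence. Condition (i) is tested by submodular function minimization~\cite{Sch}. If it holds, then $r(F)-|F|$ is a nonnegative submodular function. For each $e$, compute its unique minimal minimizer among the sets containing $e$. The critical sets are the minimal ones among those minimizers that have value zero, so there are at most $|E|$ of them.

For a critical $F$, find an independent transversal by matroid intersection. Exchanging $a_e$ with $b_e$ and $a'_e$ with $b'_e$ does not change $R_e$, so we may assume that this transversal is $\{a_e\mid e\in F\}$. Write $b_e=\sum_fA_{ef}a_f$. Then $P_F=\det(A-\diag\xi)$.

If $\{a'_e\mid e\in F\}$ is dependent, then the nonzero polynomial $P'_F$ lacks the monomial $\prod_{e\in F}\xi_e$, and (ii) holds for $F$. Otherwise write $b'_e=\sum_fA'_{ef}a'_f$. Then $P'_F(-\xi)=\det(A'+\diag\xi)$, and (ii) fails for $F$ if and only if $A$ and $-A'$ have the same principal minors. This is decided by Theorem~\ref{thm:cggr}.
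\end{proof}

\section{Structure of Unmixed Critical Sets}\label{sec:structure}

A \emph{cut} of a critical set $F$ is a partition $\{F_1,F_2\}$ of $F$ with $|F_i|\geq2$ and $r(F_i)=|F_i|+1$ for $i=1,2$. The sets $F_1$ and $F_2$ are its \emph{sides}.

\subsection{Critical sets without cuts}
We say that $F$ is \emph{split} if $W_F$ has a linear involution $J$ such that, for every $e\in F$, the forms $a_e$ and $b_e$ are eigenvectors with opposite eigenvalues. A split critical set is unmixed, since $J(b_e-\xi_ea_e)=\pm(b_e+\xi_ea_e)$ gives $P_F(-\xi)=\pm P_F(\xi)$. We say that $F$ is \emph{isotropic} if $\sum_{e\in F}\omega_ea_eb_e=0$ for some scalars $\omega_e$ that are all nonzero.

\begin{lemma}\label{lem:nocut}
An unmixed critical set without a cut is split or isotropic.
\end{lemma}
\begin{proof}
As above, we may assume that the $a_e$ form a basis and that $b_e=\sum_fA_{ef}a_f$. Since $P_F=\det(A-\diag\xi)$ is unmixed, all principal minors of $A$ of odd order vanish. So $A$ and $-A$ have the same principal minors. We have $r(X)=|X|+\rk A[X,\overline X]$ for $X\subseteq F$, so $A$ satisfies the hypotheses of Theorem~\ref{thm:loewy}. Let $D=\diag(d_e)$ be the matrix that it provides.

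If $DAD^{-1}=-A$, then $d_e=-d_f$ whenever $A_{ef}\neq0$. By irreducibility we may scale $D$ so that every $d_e$ is $\pm1$. The involution defined by $Ja_e=d_ea_e$ then satisfies $Jb_e=-d_eb_e$. If $DAD^{-1}=-A^{\top}$, then $DA$ is skew-symmetric, and hence $\sum_ed_ea_eb_e=0$.
\end{proof}

\subsection{Decomposition along a cut}
For a side $X$ of a cut and $\ell\in W_X$, put
\[
f_X(\ell)=\det\bigl(\ell,\ (b_e-\xi_ea_e)_{e\in X}\bigr).
\]
The map $f_X$ is linear. It is injective by Theorem~\ref{thm:rado}, because $r(Y)>|Y|$ for every nonempty $Y\subseteq X$. We call $\ell$ \emph{pure} for $X$ if $f_X(\ell)$ is unmixed. The common parity of its degrees is then the \emph{parity} of $\ell$.

\begin{lemma}\label{lem:cut}
Let $\{F_1,F_2\}$ be a cut of an unmixed critical set $F$, and let $U=W_{F_1}\cap W_{F_2}$, so that $\dim U=2$.
\begin{itemize}
\item[\textup{(a)}] $U$ has a basis $\ell_1,\ell_2$ of forms that are pure for both sides. Their parities agree for $F_1$ if and only if they agree for $F_2$.
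\item[\textup{(b)}] Let $\ell_1,\ell_2\in U$ be pure for $F_1$ with opposite parities, and let $g$ be a new element with the pair $(\ell_1,\ell_2)$. Then $F_1+g$ is an unmixed critical set. If $F_1$ has minimum size among the sides of all cuts of $F$, then $F_1+g$ has no cut.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $W_{F_i}=U\oplus C_i$, and let $\eta_i$ be the exterior product of a basis of $C_i$. Since $\dim C_i=|F_i|-1$, we have
\[
\bigwedge_{e\in F_i}(b_e-\xi_ea_e)=\eta_i\wedge\mu_i+(\text{a multiple of }\textstyle\bigwedge^2U),
\]
where $\mu_i$ is a vector of $U$ with polynomial coordinates. Up to nonzero constants, it follows that $P_F=\mu_1\wedge\mu_2$ and $f_{F_i}(\ell)=\ell\wedge\mu_i$ for $\ell\in U$. So for any basis $\ell_1,\ell_2$ of $U$, again up to a constant,
\begin{equation}\label{eq:cut}
P_F=f_{F_1}(\ell_1)f_{F_2}(\ell_2)-f_{F_1}(\ell_2)f_{F_2}(\ell_1).
\end{equation}
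Regard $P_F$ as a polynomial in the variables of $F_2$. Its coefficients are unmixed or zero, and they span $f_{F_1}(U)$ because $f_{F_2}$ is injective. We may therefore choose $\ell_1,\ell_2$ pure for $F_1$. Now replace $\xi$ by $-\xi$ in~\eqref{eq:cut} and compare the coefficients of the independent polynomials $f_{F_1}(\ell_1)$ and $f_{F_1}(\ell_2)$. This shows that $\ell_1,\ell_2$ are pure for $F_2$ and that the two products in~\eqref{eq:cut} have the same parity.

(b) We have $r(F_1+g)=|F_1+g|$. For $Y\subsetneq F_1$, since $U\subseteq W_{Y+g}\cap W_{F_2}$,
\begin{equation}\label{eq:side}
|Y\cup F_2|+1\leq r(Y\cup F_2)\leq r(Y+g)+|F_2|-1 .
\end{equation}
Hence $r(Y+g)\geq|Y|+2$, and $F_1+g$ is critical. Its polynomial is $f_{F_1}(\ell_2)-\xi_gf_{F_1}(\ell_1)$ up to sign, which is unmixed. If $\{Y+g,Y'\}$ is a cut of $F_1+g$, then equality holds throughout~\eqref{eq:side}. So $\{Y\cup F_2,Y'\}$ is a cut of $F$, and $|Y'|<|F_1|$.
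\end{proof}

\section{Unmixed Critical Sets of Point Groups}\label{sec:point}

\subsection{Bottema graphs}
Consider an $O(2)$-gain graph. Write $p(v)=(x_v,y_v)$, and let $z_v=x_v+iy_v$ and $W_v=\spa\{x_v,y_v\}$. A bar denotes conjugation of the coefficients of a linear form. For an edge $e=(u,v)$ put
\begin{equation}\label{eq:forms}
(x_e,y_e)=p(u)-\psi_ep(v),\qquad a_e=x_e+iy_e,\qquad b_e=x_e-iy_e .
\end{equation}
Then $a_eb_e$ is the squared length of $e$. Switching and reversing edges amount to changing variables and rescaling or exchanging $a_e$ and $b_e$, so we use both operations freely.

By Proposition~\ref{prop:rank}, the function $r$ is additive over components, and
\begin{equation}\label{eq:rank}
r(X)=2|V(X)|-\phi(X)
\end{equation}
for connected $X$. Here $\phi(X)=2$ if $X$ is balanced, $\phi(X)=1$ if $\langle X\rangle$ is generated by one reflection, and $\phi(X)=0$ otherwise. By additivity, critical sets and sides of cuts are connected. A \emph{reflection cycle} is a cycle whose gain is a reflection. An edge set without reflection cycles is \emph{orientable}; it can be switched so that all its gains are rotations.

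For $m\geq2$ and $\kappa\in\{-1,s\}$, let $N_m(\kappa)$ be the gain graph on $v_1,\dots,v_m$ with two edges from $v_j$ to $v_{j+1}$ for each $j$, where $v_{m+1}=v_1$. For $j<m$ the two gains are $1$ and $\kappa$. For $j=m$ they are the two elements of $K\setminus\{1,\kappa\}$. The covering graph of $N_2(\kappa)$ is the $K_{4,4}$ of Bottema's mechanism.

A \emph{Laman replacement} deletes an edge $e=uv$ and inserts a Laman graph $L$ that contains $u$ and $v$ and whose other vertices are new, with gains such that $L+e$ is balanced. A \emph{Bottema graph} is a gain graph obtained from some $N_m(\kappa)$ with $m$ \emph{even} by Laman replacements and by switchings with arbitrary isometries of the plane. It has no loops, and its group is conjugate to $K$.

For the induction we need one more kind of element. An \emph{elliptic loop} at $v$ has no gain and carries a pair $(\ell,\bar\ell)$ that is a basis of $W_v$. It is not counted as a cycle. Formula~\eqref{eq:rank} remains valid if we put $\phi(X)=0$ whenever $X$ contains an elliptic loop. An elliptic loop is \emph{round} if $\ell\bar\ell$ is a multiple of $|p(v)|^2=z_v\bar z_v$. Up to rescaling and exchange, a round loop is an ordinary loop whose gain is a rotation.

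\begin{theorem}\label{thm:classification}
Let $F$ be an unmixed critical set that consists of edges of an $O(2)$-gain graph and at most one elliptic loop. Then one of the following holds.
\begin{itemize}
\item[\textup{(I)}] $F$ is orientable, and its elliptic loop, if there is one, is round.
\item[\textup{(II)}] $F$ is a Bottema graph.
\end{itemize}
\end{theorem}

We prepare the proof with three lemmas.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:base}
Let $F$ be as in Theorem~\ref{thm:classification}. If $F$ is split, then \textup{(I)} holds. If $F$ is isotropic, then \textup{(I)} holds or $F$ is $N_m(-1)$ with $m$ even, up to switching.
\end{lemma}
\begin{proof}
Suppose that $F$ is split by $J$ and contains a reflection cycle $C$. Orient $C$ cyclically, and switch so that one of its gains is $s$ and the others are $1$. Then
\[
\sum_{e\in C}(a_e+b_e)=2\sum_{e\in C}x_e=0 .
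\]
Since $r(C)=2|C|-1$, this is the only linear relation among these $2|C|$ forms, up to a scalar. Applying $J$ produces a relation $\sum_{e\in C}\pm(a_e-b_e)=0$, a contradiction. Note that this argument does not involve the elements outside $C$.

So we may assume that all gains are rotations. Define $J_0$ by $J_0z_v=z_v$ and $J_0\bar z_v=-\bar z_v$. For each ordinary edge $e$ we have $J=J_0$ or $J=-J_0$ on $W_{\{e\}}$. Suppose that $g$ is an elliptic loop with the pair $(\ell,\bar\ell)$, and partition $F-g$ into $X^+$ and $X^-$ according to this sign. Then $W_{X^+}\cap W_{X^-}=0$. If both parts were nonempty, we would get $r(F-g)\geq|F-g|+2>r(F)$. Hence $J=\pm J_0$ on $W_{F-g}=W_F$. Thus $\ell$ is an eigenvector of $J_0$, and $g$ is round.

Now suppose that $\sum_e\omega_ea_eb_e=0$ with all $\omega_e\neq0$. A loop whose gain is a reflection is by itself a mixed critical set, so $F$ contains no such loop. For a rotation loop at $v$, the product $a_eb_e$ is a multiple of $|p(v)|^2$. For a non-loop edge $e=(u,v)$,
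\[
a_eb_e=|p(u)|^2+|p(v)|^2-2\,p(u)^{\top}\psi_e\,p(v).
\]
Collecting the terms that involve only one vertex shows that an elliptic loop must be round.

For distinct $u,v$, orient all edges between them from $u$ to $v$. Then $\sum\omega_e\psi_e=0$, where the sum is over these edges. Rotations and reflections span complementary spaces of $2\times2$ matrices. So every non-loop edge $e$ has a parallel edge $e'\neq e$ with $\det\psi_{e'}=\det\psi_e$.

Suppose that $F$ has a reflection cycle, of length $m\geq2$. Its edges and their partners are $2m$ distinct edges on $m$ vertices. (For $m=2$, note that the two edges of the cycle have opposite determinants.) By criticality they form all of $F$. Hence $\omega_e\psi_e+\omega_{e'}\psi_{e'}=0$, and so $\psi_{e'}=\pm\psi_e$. Equal gains would make $\{e,e'\}$ a smaller critical set. Thus $\psi_{e'}=-\psi_e$ and $\omega_{e'}=\omega_e$, and $F$ switches to $N_m(-1)$. The terms $|p(v)|^2$ show that $\omega$ alternates in sign along the cycle, so $m$ is even.
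\end{proof}

\begin{lemma}\label{lem:pure}
Let $X$ be a side of a cut.
\begin{itemize}
\item[\textup{(a)}] If $|X|$ is odd and $\ell$ is pure, then $\bar\ell$ is pure with the opposite parity.
\item[\textup{(b)}] Suppose that $\phi(X)=2$ and all gains of $X$ are $1$. Let $Z=\spa\{z_u-z_v\mid u,v\in V(X)\}$. Then $W_X=Z\oplus\bar Z$, the pure forms of one parity are the nonzero elements of $Z$, and those of the other parity are the nonzero elements of $\bar Z$.
\item[\textup{(c)}] Suppose that $\phi(X)=1$ and all gains of $X$ lie in $\{1,s\}$. Then every pure form lies in $\spa\{y_v\mid v\in V(X)\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $b_e=\bar a_e$, the monomial $\prod_{e\in S}\xi_e$ occurs in $f_X(\ell)$ if and only if $\prod_{e\in X\setminus S}\xi_e$ occurs in $f_X(\bar\ell)$.

(b) Let $n=|V(X)|$. Since $a_e\in Z$ and $b_e\in\bar Z$, the polynomial $f_X(\ell)$ is homogeneous of degree $n-2$ for $\ell\in Z$, and of degree $n-1$ for $\ell\in\bar Z$. The claim follows because $f_X$ is injective.

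(c) Let $n=|V(X)|$. The space $W_X$ is the direct sum of the span $W^x$ of the differences $x_u-x_v$, which has dimension $n-1$, and the span $W^y$ of the $y_v$, which has dimension $n$. Moreover $x_e\in W^x$ and $y_e\in W^y$. Put
\[
\Phi_\ell(\alpha,\beta)=\det\bigl(\ell,\ (\alpha_ex_e+\beta_ey_e)_{e\in X}\bigr).
\]
The substitution $\alpha_e=1-\xi_e$, $\beta_e=-i(1+\xi_e)$ turns $\Phi_\ell$ into $f_X(\ell)$. Under it, $\xi\mapsto-\xi$ corresponds to $(\alpha,\beta)\mapsto(i\beta,-i\alpha)$. As $\Phi_\ell$ is linear in each pair $(\alpha_e,\beta_e)$, a pure form $\ell$ satisfies $\Phi_\ell(i\beta,-i\alpha)=\pm\Phi_\ell(\alpha,\beta)$.

The $W^y$-component of $\ell$ contributes terms of bidegree $(n-1,n-1)$ in $(\alpha,\beta)$. A nonzero $W^x$-component contributes a nonzero part of bidegree $(n-2,n)$. There are no terms of bidegree $(n,n-2)$, so the $W^x$-component of a pure form is zero.
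\end{proof}

The last lemma is purely combinatorial. Let $X$ have gains in $\{1,s\}$, contain no critical set, and satisfy $|X|=2|V(X)|-2$. By~\eqref{eq:rank}, $X$ has no loops, and $|Y|\leq2|V(Y)|-2$ for every nonempty $Y\subseteq X$, with equality only if $Y$ is connected and unbalanced.

Call a nonempty $N\subseteq V(X)$ \emph{tight} if $|X[N]|=2|N|-2$. Singletons and $V(X)$ are tight. The usual count shows that if two tight sets $N,N'$ intersect, then $N\cap N'$ and $N\cup N'$ are tight, and no edge joins $N\setminus N'$ to $N'\setminus N$. Tight sets $N\subsetneq N'$ are \emph{consecutive} if no tight set lies strictly between them. A vertex $u$ is a \emph{root} if $X[N'\setminus N]$ is balanced for all consecutive tight sets $N\subsetneq N'$ with $u\in N$.

\begin{lemma}\label{lem:path}
Suppose that $u$ and $v$ are distinct roots and that $V(X)$ is the only tight set containing both. Then $X$ is obtained by Laman replacements from a doubled $u$--$v$ path in which every parallel pair has gains $1$ and $s$.
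\end{lemma}
\begin{proof}
We use induction on $|V(X)|$. Let $A$ be a minimal tight set that properly contains $\{u\}$. Since $u$ is a root, $X[A-u]$ is balanced. So every tight subset of $A$ with at least two vertices contains $u$, and therefore equals $A$.

Take a maximal chain of tight sets from $\{v\}$ to $V(X)$, and let $B$ be its first member that meets $A$. If $A\subseteq B$, then $B$ has a predecessor $B^-$ disjoint from $A$. Then $X[B\setminus B^-]$ contains the unbalanced set $X[A]$, although $v$ is a root. Hence $A\cap B$ is a single vertex $w$.

The tight set $A\cup B$ contains $u$ and $v$, so it equals $V(X)$, and $X=X[A]\cup X[B]$. Since $B\neq V(X)$, we have $w\neq u$. A tight set that properly contains $B$ meets $A$ in at least two vertices, and so contains $A$. Thus $B$ and $V(X)$ are consecutive, and $X[A-w]$ is balanced.

Consider a component of the graph induced on $A\setminus\{u,w\}$, switched to identity gains. Its edges to $u$ all have the same gain because $X[A-w]$ is balanced. Likewise, its edges to $w$ all have the same gain. So the component together with these edges is balanced. Sort these pieces, and the edges between $u$ and $w$, into two classes according to the gain of their $u$--$w$ paths. A piece without such a path may go to either class.

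Each class is balanced. Both contain a $u$--$w$ path, since $X[A]$ is unbalanced. If the classes have $n_1$ and $n_2$ vertices, then $n_1+n_2=|A|+2$, and class $j$ has at most $2n_j-3$ edges. As $|X[A]|=2|A|-2$, both classes are Laman graphs. So $X[A]$ arises by Laman replacements from two $u$--$w$ edges with gains $1$ and $s$.

If $B=\{v\}$ we are done. Otherwise $w\neq v$. The map $N\mapsto N\cup A$ is an order isomorphism from the tight subsets of $B$ containing $w$ to the tight sets containing $A$. Hence $X[B]$, with the vertices $w$ and $v$, satisfies the hypotheses, and we apply induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}
We use induction on $|F|$. If $F$ is balanced, then (I) holds. If $F$ has no cut, we apply Lemmas~\ref{lem:nocut} and~\ref{lem:base}. So assume that $\phi(F)\leq1$ and that $F$ has a cut $\{F_1,F_2\}$. Put $S=V(F_1)\cap V(F_2)$ and $U=W_{F_1}\cap W_{F_2}$. Then $U$ is closed under conjugation and is contained in $\bigoplus_{v\in S}W_v$. By~\eqref{eq:rank},
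\[
2|S|=2+\phi(F_1)+\phi(F_2)-\phi(F),\qquad \phi(F)\leq\min\{\phi(F_1),\phi(F_2)\}.
\]
Up to exchanging the sides, every cut therefore falls under one of the following four cases.

\medskip\noindent
\emph{Case 1: $\phi(F_1)=\phi(F_2)=0$ and $S=\{v\}$.}
Here $U=W_v$ and both sides have odd size. By Lemmas~\ref{lem:cut} and~\ref{lem:pure}(a), there is an elliptic loop $g$ at $v$ such that $F_1+g$ and $F_2+g$ are unmixed critical sets. Both are smaller than $F$. We may assume that $F_1$ contains no elliptic loop. Since Bottema graphs have no loops, induction shows that $F_1$ is orientable and that $g$ is round. We can now regard $g$ as an ordinary loop, and induction gives (I) for $F_2+g$. As the sides share only one vertex, (I) holds for $F$.

\medskip\noindent
\emph{Case 2: $\phi(F_1)=2$, $\phi(F_2)\leq1$ and $S=\{u,v\}$.}
The side $F_1$ is a balanced Laman graph. Switch it to identity gains. Then $U$ is spanned by $z_u-z_v$ and its conjugate. By Lemma~\ref{lem:pure}(b), these are, up to scalars, the only forms in $U$ that are pure for $F_1$, and their parities are opposite. By Lemma~\ref{lem:cut}, $F_2+e$ is an unmixed critical set, where $e=(u,v)$ has gain $1$. The set $F$ arises from $F_2+e$ by a Laman replacement, which preserves both (I) and (II).

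\medskip\noindent
\emph{Case 3: $\phi(F_1)=\phi(F_2)=2$ and $|S|=3$.}
By Lemma~\ref{lem:pure}(b), each $W_{F_i}$ has an involution $J_i$ that acts as $+1$ on the pure forms of one parity and as $-1$ on those of the other. For each $e\in F_i$, it has $a_e$ and $b_e$ as eigenvectors with opposite eigenvalues. By Lemmas~\ref{lem:cut}(a) and~\ref{lem:pure}(a), $U$ has a basis $\ell,\bar\ell$ of forms that are pure for both sides, with opposite parities for each side. After changing the sign of $J_2$ if necessary, $J_1$ and $J_2$ agree on $U$. They extend to an involution of $W_F$, so $F$ is split, and Lemma~\ref{lem:base} gives (I).

\medskip\noindent
\emph{Case 4: $\phi(F_1)=\phi(F_2)=1$ and $S=\{u,v\}$.}
Here $\phi(F)=0$ and there is no elliptic loop. We may assume that every cut of $F$ is of this kind, and that $F_1$ has minimum size among all sides.

Switch each side separately so that its gains lie in $\{1,s\}$. This gives two coordinate systems at $u$ and two at $v$. By Lemmas~\ref{lem:cut}(a) and~\ref{lem:pure}(c), we have $U=\spa\{y_u,y_v\}$ in the coordinates of either side. Intersecting with $W_u$ and $W_v$ shows that the two systems have the same $y_u$ and the same $y_v$ up to sign. So at each of $u$ and $v$ they differ by an element of $K$.

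\smallskip
\emph{Step 1: $y_u$ and $y_v$ are pure for both sides.}
Let $\ell_1,\ell_2$ be the basis of Lemma~\ref{lem:cut}(a). If their parities agree, then every nonzero element of $U$ is pure for both sides. Otherwise, by Lemma~\ref{lem:cut}(b), $F_1+g$ is an unmixed critical set without a cut. It is not split, because $F_1$ contains a reflection cycle (see the first paragraph of the proof of Lemma~\ref{lem:base}). By Lemma~\ref{lem:nocut}, we can write
\[
\ell_1\ell_2=\sum_{e\in F_1}\omega_e(x_e^2+y_e^2).
\]
For every vertex $w$, the terms $x_w^2$ and $y_w^2$ have the same coefficient on the right. The left side involves no $x_w$, so it has no term $y_w^2$. Hence $\ell_1\ell_2$ is a multiple of $y_uy_v$, and $\ell_1,\ell_2$ are multiples of $y_u,y_v$ in some order.

\smallskip
\emph{Step 2: $u$ and $v$ are roots of each side $X$.}
For a tight set $N$, let $W(N)$ be the span of the forms $y_j$ and $x_j-x_k$ with $j,k\in N$. It has dimension $2|N|-1$. Let $N\subsetneq N'$ be consecutive tight sets containing $u$, and put $Q=X[N']\setminus X[N]$. The determinant $f_X(y_u)$ is block triangular with respect to the flag $W(N)\subset W(N')\subseteq W_X$. One diagonal block is the determinant of the pairs of $Q$ in $W(N')/W(N)$. The blocks involve disjoint sets of variables, so this determinant is unmixed by Step 1.

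Use the coordinates $(x_j-x_u,\,y_j)$, $j\in N'\setminus N$, on the quotient. There $Q$ becomes the gain graph $X[N'\setminus N]$ together with one round loop at $j$ for each edge between $j$ and $N$. It has $2|N'\setminus N|$ edges.

We claim that this gain graph is critical. A connected subset $Y$ without loops satisfies $|Y|<r(Y)$, because it is a subset of $X$. A connected subset $Y$ with a loop has rank $2|V(Y)|$. Counting the edges of $X[N\cup V(Y)]$ gives $|Y|\leq2|V(Y)|$. Equality forces $N\cup V(Y)$ to be tight, and then $Y=Q$. This proves the claim, and it also shows that $Q$ has a loop.

Since $|Q|<|F|$, induction shows that $Q$ is orientable. Its non-loop gains lie in $\{1,s\}$, so $X[N'\setminus N]$ is balanced. Thus $u$ is a root, and the same argument applies to $v$.

\smallskip
\emph{Step 3: conclusion.}
Suppose that a tight set $N\neq V(X)$ of a side $X$ contains $u$ and $v$. Then $X[N]$ together with the other side has twice as many edges as vertices, which contradicts the criticality of $F$. So Lemma~\ref{lem:path} applies to both sides, and $F$ arises from a doubled cycle by Laman replacements. An inserted Laman graph with more than one edge would be a balanced side of a cut, and we have excluded such cuts. Hence $F$ is itself a doubled cycle, say of length $m$.

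The two coordinate systems differ by elements of $K$, so we may assume that the gains of each parallel pair form a coset of $\{1,s\}$ in $K$. Switching by elements of $K$ and using $\phi(F)=0$, we get $F=N_m(s)$.

The difference of the two squared lengths in the $j$th pair is $\pm4y_{v_j}y_{v_{j+1}}$. Suppose that $m$ is odd. Then every $y_{v_j}$ is algebraic over the field generated by the squared lengths. So are $x_{v_j}-x_{v_{j+1}}$ for $j<m$ and $x_{v_m}+x_{v_1}$, and therefore all $2m$ coordinates are. The $2m$ squared lengths are then algebraically independent, which contradicts Corollary~\ref{cor:products}. Hence $m$ is even, and (II) holds. \qed

\section{Applications}\label{sec:app}

\subsection{Orbit rigidity matrix}
Let $\Gamma$ be a group of isometries of $\mathbb R^2$, and write $\gamma q=A_\gamma q+t_\gamma$. A $\Gamma$-symmetric framework with a free action and finitely many orbits is described by its quotient gain graph $(G=(V,E),\psi)$ and the positions $p\colon V\to\mathbb R^2$ of representative joints. We abbreviate $A_{\psi_e}$ and $t_{\psi_e}$ to $A_e$ and $t_e$. The symmetric infinitesimal motions correspond to the maps $m\colon V\to\mathbb R^2$ with
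\begin{equation}\label{eq:orbit}
\langle\,p(u)-\psi_ep(v),\ m(u)-A_em(v)\,\rangle=0\qquad(e=(u,v)\in E).
\end{equation}
The matrix of this system is the \emph{orbit rigidity matrix}~\cite{SW}. In this model the translations of $\Gamma$ do not change. Switching by arbitrary isometries preserves the generic rank.

For a group $\Delta$ of isometries, let $\delta(\Delta)$ be the dimension of the space of infinitesimal isometries that commute with $\Delta$. Explicitly,
\[
\delta(\Delta)=\begin{cases}
3&\text{if $\Delta$ is trivial,}\\
2&\text{if $\Delta$ is a nontrivial group of translations,}\\
1&\text{if $\Delta$ is a nontrivial group of rotations about one point,}\\
1&\text{if the linear part of $\Delta$ is generated by one reflection,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\phi(\Delta)$ be the dimension of the space of vectors fixed by the linear part of $\Delta$, and write $\phi(X)=\phi(\langle X\rangle)$ as before. Then $\delta(\Delta)=\phi(\Delta)+1$ if $\Delta$ fixes a point and contains no reflection, and $\delta(\Delta)=\phi(\Delta)$ otherwise.

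\subsection{Combinatorial characterization}

\begin{theorem}\label{thm:fixed}
Let $\Gamma$ be any group of isometries of the plane, and let $(G,\psi)$ be a $\Gamma$-gain graph. For almost all $p$, the rows of the orbit rigidity matrix are linearly independent if and only if
\begin{itemize}
\item $|F|\leq2|V(F)|-\delta(\langle F\rangle)$ for every nonempty connected $F\subseteq E$, and
\item no subgraph of $(G,\psi)$ is a Bottema graph.
\end{itemize}
\end{theorem}
\begin{proof}
Introduce a new variable $\lambda$, and define $a_e,b_e$ as in~\eqref{eq:forms} from
\[
(x_e,y_e)=p(u)-A_ep(v)-\lambda t_e .
\]
Define $a'_e,b'_e$ in the same way from $m(u)-A_em(v)$. At $\lambda=1$ the row of $e$ is $R_e/2$, and by homogeneity setting $\lambda=1$ does not change the generic rank. The second system is the image of the first modulo $\lambda$. Hence $r'\leq r$, and Theorem~\ref{thm:main} applies.

By Proposition~\ref{prop:rank}, $r'(X)=2|V(X)|-\phi(X)$ for connected $X$. Further, $r'(F)=r(F)$ if and only if $\lambda\notin W_F$. This holds exactly when the equations $p(u)=\psi_ep(v)$, $e=(u,v)\in F$, have a solution, that is, when the group of each component of $F$ fixes a point.

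Suppose that the two conditions hold. The first one implies (i) of Theorem~\ref{thm:main}. Let $F$ be critical. Then $r'(F)=r(F)$, so the two systems are isomorphic on $F$. In particular, $F$ is connected, and after a switching by translations it is a critical set of an $O(2)$-gain graph. If (ii) fails for $F$, then $F$ is unmixed. By Theorem~\ref{thm:classification} it is then a Bottema graph or orientable. In the second case $|F|=2|V(F)|-\phi(F)$ violates the count. So (ii) holds, and the rows are independent.

Conversely, suppose that the rows are independent. Then $|F|\leq2|V(F)|-\phi(F)$ for every connected $F$. If $\langle F\rangle$ fixes a point and contains no reflection, switch so that the gains of $F$ are rotations about the origin. Equality in the count would give a critical subset of $F$. That subset is split by the involution $z_v\mapsto z_v$, $\bar z_v\mapsto-\bar z_v$, so it is unmixed and its rows are dependent. This proves the first condition.

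It remains to show that Bottema graphs are dependent. For $O(2)$-gains, the rows are half the differentials of the squared lengths. In $N_m(-1)$ the two squared lengths of the $j$th pair have sum $2|p(v_j)|^2+2|p(v_{j+1})|^2$. In $N_m(s)$ they have difference $\pm4y_{v_j}y_{v_{j+1}}$. For even $m$, the alternating sum of the former vanishes, and the alternating product of the latter is constant. So both graphs are dependent.

Finally, let $F'$ arise from a dependent set $F$ by replacing $e$ with $L$. The balanced count gives $\rk(L+e)\leq|L|$. By submodularity,
\[
\rk F'\leq\rk F+\rk(L+e)-1\leq(|F|-1)+|L|-1=|F'|-1 .\qedhere
\]
\end{proof}

For nontrivial $\Gamma$ and generic $p$, the trivial symmetric motions form a space of dimension $\delta(\Gamma)$. We obtain the following.

\begin{corollary}\label{cor:fixed}
Let $\Gamma$ be a nontrivial discrete group of plane isometries, with its translations held fixed. A generic $\Gamma$-symmetric framework with a free action is symmetry-forced rigid if and only if its quotient gain graph has a set of $2|V|-\delta(\Gamma)$ edges that satisfies the two conditions of Theorem~\ref{thm:fixed}. This can be decided deterministically in polynomial time.
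\end{corollary}

\begin{remark}
A Bottema graph can occur only if $\Gamma$ contains reflections in two perpendicular lines. So the counts alone suffice for the cyclic groups, for $D_k$ with $k$ odd, and for twelve of the wallpaper groups. This recovers the characterizations of~\cite{JKT,EKS}, and adds {\sf pmg}, {\sf pgg}, {\sf p3m1} and {\sf p31m}. The second condition is needed for $D_k$ with $k$ even and for {\sf pmm}, {\sf cmm}, {\sf p4m}, {\sf p4g} and {\sf p6m}.
\end{remark}

\section{Further Applications}\label{sec:further}

\subsection{Wallpaper groups with flexible lattices}
Let $\Gamma$ be a wallpaper group, and let $\mathcal T$ be the algebra of real $2\times2$ matrices that commute with every $A_\gamma$. An element $T\in\mathcal T$ deforms $\Gamma$ by sending $\gamma$ to the isometry $\gamma^T\colon q\mapsto A_\gamma q+Tt_\gamma$. For $e=(u,v)$ put
\[
d_e(p,T)=p(u)-A_ep(v)-Tt_e .
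\]
A symmetric infinitesimal motion is now a pair $(m,M)\in(\mathbb R^2)^V\times\mathcal T$ with
\begin{equation}\label{eq:flex}
\langle d_e(p,I),\,d_e(m,M)\rangle=0\qquad(e\in E).
\end{equation}
This is the model of~\cite[\S10]{Tan}, in which a lattice basis $B$ moves with velocity $MB$. The trivial motions form a space of dimension $\tau$, where $\tau=\phi(\Gamma)+1$ if $\Gamma$ preserves orientation and $\tau=\phi(\Gamma)$ otherwise.

Define $a_e,b_e$ as in~\eqref{eq:forms} from $(x_e,y_e)=d_e(p,T)$. For $F\subseteq E$, let $\mathcal T_F$ be the space of those $T\in\mathcal T$ for which the deformed group $\langle X\rangle^T$ has a fixed point for every $X\in C(F)$. The common zeros of the $d_e$, $e\in F$, on $V(F)$ project onto $\mathcal T_F$ with fibres of dimension $\sum_X\phi(X)$. Hence
\[
r(F)=\sum_{X\in C(F)}\bigl(2|V(X)|-\phi(X)\bigr)+\dim\mathcal T-\dim\mathcal T_F .
\]

Transversals also have a description in terms of the graph. Take the double cover of $G$ with vertices $z_v$ and $\bar z_v$, in which an edge changes sheets exactly when its gain reverses orientation. Then $a_e$ and $b_e$ correspond to the two lifts of $e$, and a transversal chooses one lift of each edge. These forms are the rows of a frame matrix of the cover, extended by the columns for $T$.

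\begin{theorem}\label{thm:flexible}
Let $\Gamma$ be any wallpaper group, with any lattice. For almost all $p$, the equations~\eqref{eq:flex} are linearly independent if and only if
\begin{itemize}
\item $|F|\leq r(F)$ for every $F\subseteq E$, and
\item every critical set has independent transversals of both parities.
\end{itemize}
The framework is symmetry-forced rigid if and only if some set of $2|V|+\dim\mathcal T-\tau$ edges satisfies these conditions. This can be decided deterministically in polynomial time.
\end{theorem}
\begin{proof}
Up to a factor of two, the system~\eqref{eq:flex} is the Jacobian of the products $a_eb_e$ at the point $(p,I)$. The algebra $\mathcal T$ is closed under transposition and inversion, and for invertible $T\in\mathcal T$,
\[
\langle d_e(Tp,T),\,d_e(T^{-\top}m,T^{-\top}M)\rangle=\langle d_e(p,I),\,d_e(m,M)\rangle .
\]
So the Jacobian has the same rank at $(p,I)$ as at $(Tp,T)$. It therefore attains its generic rank at $(p,I)$ for almost all $p$. Now apply Corollary~\ref{cor:products} and Theorem~\ref{thm:algorithm}.
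\end{proof}

If $\Gamma$ preserves orientation, then the span of the $a_e$ meets the span of the $b_e$ only in zero. Every critical set is then split, and the two conditions reduce to $|F|\leq r(F)-1$ for nonempty $F$. This is the count of~\cite[Corollary 10.9]{Tan}.

\begin{example}
With a flexible lattice there are obstructions other than Bottema graphs. In {\sf pm}, let $t$ be a translation along the mirror of $s$, and join $u$ to $v$ by four edges with gains $1$, $s$, $t$ and $ts$. If $\lambda$ is the variable length of $t$, the squared lengths are
\[
(x_u-x_v)^2+(y_u\mp y_v)^2\quad\text{and}\quad(x_u-x_v-\lambda)^2+(y_u\mp y_v)^2 .
\]
These four edges form a critical set, and their squared lengths are linearly dependent.
\end{example}

\subsection{Infinitesimal rigidity with abelian point group symmetry}
Let $\Gamma\subset O(2)$ be a finite abelian group that acts freely on the joints of a symmetric framework. We no longer require the motions to be symmetric. The complexified space of all infinitesimal motions is the direct sum, over the characters $\chi$ of $\Gamma$, of the spaces of motions with $m(\gamma v)=\chi(\gamma)\,\gamma\,m(v)$; see~\cite{ST}. The summand for $\chi$ is the solution space of
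\begin{equation}\label{eq:phase}
\langle\,p(u)-\psi_ep(v),\ m(u)-\chi(\psi_e)\psi_em(v)\,\rangle=0\qquad(e=(u,v)\in E),
\end{equation}
where the inner product is extended bilinearly. Take $a_e,b_e$ from~\eqref{eq:forms}. Put $a'_e=x'_e+iy'_e$ and $b'_e=x'_e-iy'_e$, where $(x'_e,y'_e)=m(u)-\chi(\psi_e)\psi_em(v)$. The function $r'$ is given by Proposition~\ref{prop:rank} for the representation $\gamma\mapsto\chi(\gamma)\gamma$.

\begin{theorem}\label{thm:abelian}
For every $\chi$ and almost all $p$, the equations~\eqref{eq:phase} are linearly independent if and only if conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold. Consequently, the infinitesimal rigidity of a generic $\Gamma$-symmetric framework can be decided deterministically in polynomial time.
\end{theorem}
\begin{proof}
The row of $e$ is $R_e/2$, so we only need to check that $r'\leq r$. If a subgroup of $\Gamma$ fixes a nonzero vector, then it is trivial or generated by a reflection $\gamma$. In the second case $\chi(\gamma)\gamma=\pm\gamma$ is again a reflection. So twisting by $\chi$ never decreases the dimension of the fixed space, and Proposition~\ref{prop:rank} gives $r'\leq r$.

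A generic framework with at least two joints is infinitesimally rigid if and only if the nullities of the systems~\eqref{eq:phase} sum to three. Each nullity is computed by Theorem~\ref{thm:algorithm}.
\end{proof}

\begin{remark}
The two-dimensional irreducible representations of $D_k$, $k\geq3$, contribute two rows for each edge, and Theorem~\ref{thm:main} does not apply to them. For these groups our results settle symmetry-forced rigidity, but not ordinary infinitesimal rigidity.
\end{remark}

\end{document}
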